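\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{demo}{\noindent\textit{Proof:}}{\hfill$\Box$\par\medskip}

\title[Periodic Schr\"odinger operators with corners]{The band spectrum of periodic Schr\"odinger operators with corners, at every energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study one-dimensional periodic Schr\"odinger operators whose potential has a corner at its minimum and a corner at its maximum. For the triangular potential, Boumaza and Lafitte computed the semiclassical width of each band of fixed index. We prove formulas for the position, the shape and the width of the $p$-th band, and for the width of the $p$-th gap, which hold uniformly below, near and above the maximum of the potential. The potential need not be symmetric or piecewise analytic. The relative error on the band widths is $\OO((p+\h^{-1})^{-1/3})$, where $\h$ is the semiclassical parameter. For the triangular potential, we obtain two-sided bounds with numerical constants, which include the exponential lower bound left open by Boumaza and Lafitte, and we prove that every gap is open for every $\h$. Finally, we show that the measure of the spectrum in the range of the potential is equivalent to an explicit multiple of $\h^{2/3}$.
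\end{abstract}

\maketitle

\section{The model and the uniform regime}

\noindent The semiclassical widths of the bands and gaps of a periodic Schr\"odinger operator depend on the behaviour of the potential at its extrema. Boumaza and Lafitte \cite{BL} determined the effect of corners in a solvable example, for each band of fixed index. We show that a single formula describes all the bands, and that it does not rely on solvability.

\subsection{Periodic potentials with corners}
Let $L_+,L_->0$, let $L=L_++L_-$ and let $V$ be a continuous $L$-periodic function. Its two \emph{branches} are $V_\pm(x)=V(\pm x)$, $x\in[0,L_\pm]$. We call $V$ a \emph{corner potential} if
$$V_\pm\in C^4([0,L_\pm]),\qquad V_\pm'>0\ \mbox{ on }[0,L_\pm],\qquad V_\pm(0)=0,\qquad V_\pm(L_\pm)=1.$$
The last two conditions are normalizations. For $\h>0$ we consider, in $L^2(\R)$,
$$H=-\h^2\frac{\dd^2}{\dd x^2}+V.$$
Let $\Delta(E)$ be the trace of the monodromy matrix at energy $E$. We use the following facts of Floquet theory (see \cite{E}). For $k\in[0,\pi]$, the roots $E_0(k)\leq E_1(k)\leq\dots$ of $\Delta=2\cos k$ are the eigenvalues for the condition $y(\cdot+L)=\ex^{\ii k}y$. The $p$-th band $[E^p_{\min},E^p_{\max}]$ is the range of $E_p(\cdot)$. In its interior $|\Delta|<2$, and it contains exactly one zero of $\Delta$, namely $E_p:=E_p(\frac\pi2)$. We set
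$$\delta_p=E^p_{\max}-E^p_{\min},\qquad \gamma_p=E^{p+1}_{\min}-E^p_{\max}.$$
If $\gamma_p=0$, the gap is said to be closed, and the monodromy matrix at $E^p_{\max}$ is $\pm\mathrm{Id}$.

The \emph{periodic Airy-Schr\"odinger operator} of \cite{BL} is the case $L_\pm=1$, $V_\pm(x)=x$. With $\cc=\h^{-2/3}$, the rescaled energy used there is $\cc(E-1)$, so the rescaled widths of \cite{BL} are $\cc\delta_p$ and $\cc\gamma_p$.

\subsection{Fixed index and uniform regime}
Let $-\fa_0>-\fa_1>\dots$ be the zeroes of $Ai\cdot Ai'$, and let
$$\nu_p=\pi\int_{-\fa_p}^{+\infty}Ai^2=\pi\left(Ai'(-\fa_p)^2+\fa_pAi(-\fa_p)^2\right).$$
One has $\fa_0\simeq1.019$, $\nu_p\geq\nu_0\simeq0.918$ and $\nu_p\sim\sqrt{\fa_p}$. After simplification of its prefactor by the Wronskian relation, \cite[Theorem 5]{BL} states that the periodic Airy-Schr\"odinger operator satisfies
\begin{equation}\label{eq_BL}
\cc\delta_p=\frac1{\nu_p}\,\ex^{-\frac43\h^{-1}+2\fa_p\h^{-1/3}}\left(1+\OO(\h^{1/3})\right),
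\end{equation}
with a remainder which depends on $p$. For all the bands in the range of $V$, \cite[Theorem 4]{BL} gives an upper bound on $\cc\delta_p$ of order $p^{-1/3}$. That paper asks for an exponential lower bound, for an extension to other potentials with a corner, and for analogues of \eqref{eq_BL} in the other energy regimes. We treat the three questions together, by estimates which are uniform in $(p,\h)$ as soon as $p+\h^{-1}$ is large.

For smooth extrema, the low bands were studied by Harrell \cite{H}, the successive energy regimes by Weinstein and Keller \cite{WK}, and the neighbourhood of an analytic non-degenerate maximum by M\"arz \cite{M}. For the triangular potential, exact expressions of the density of states are given in \cite{BL2,BL3}. Guedes Bonthonneau, Morin and Raymond \cite{BMR} recently obtained the asymptotics of the ground state in a general V-shaped well, with an application to double wells. Above the maximum, the reflection of order $\h$ caused by a jump of the slope was computed by Berry \cite{Be}, and the resulting power-law splittings were derived semiclassically by Bai \cite{Ba}.

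Two of our tools are classical. The first is the expression of $\Delta$ through a transmission coefficient \cite[Chapter 8, Problem 1]{AM}. The second is the approximation of solutions by the methods of Langer and Liouville-Green, with error bounds in the manner of Olver \cite[Chapters 6 and 11]{O}. Langer's approximation is also used in \cite{BMR}.

\section{Notations and main results}

\noindent\textbf{Notation.} We write $\jb s=(1+s^2)^{1/2}$ and $[t]_+=\max(t,0)$. The relation $f\asymp g$ means that $f/g$ stays between two positive constants. Unless otherwise stated, constants depend on $V$ but not on $\h$, $p$, $k$ or $E$. Powers of a negative number $z$ are taken with $\arg z=-\pi$.

\subsection{The functions attached to the two corners}
For $E\geq0$, the classical actions are
$$I_\pm(E)=\int_0^{L_\pm}[E-V_\pm]_+^{1/2}\,\dd x,\qquad I=I_++I_-,\qquad S(E)=\int_0^L[V-E]_+^{1/2}\,\dd x.$$

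The lower corner is described by two continuous functions $R>0$ and $\beta$ of $\xi=\frac23t^{3/2}>0$. They are defined by $\beta(0^+)=0$ and
$$\sqrt\pi\,t^{1/4}Ai(-t)=R(\xi)\sin\beta(\xi),\qquad-\sqrt\pi\,t^{-1/4}Ai'(-t)=R(\xi)\cos\beta(\xi).$$
The Airy equation, and the asymptotics of $Ai$ for large $\xi$, give
\begin{equation}\label{eq_beta}
\beta'=1+\frac{\sin2\beta}{6\xi},\qquad\beta=\xi+\frac\pi4+\OO(\xi^{-1}),\qquad R=1+\OO(\xi^{-1}).
\end{equation}
Since $\fa_0>1$, we have $0<\beta<\frac\pi2$ for $\xi\leq\frac23$. Hence $\beta'\geq\frac34$ everywhere, and we may define $e_p>0$ and $\Lambda_p$ by
$$\beta\Big(\frac{I_+(e_p)}\h\Big)+\beta\Big(\frac{I_-(e_p)}\h\Big)=(p+1)\pi,\qquad
\Lambda_p=\frac{\h}{I'(e_p)\,R\big(\frac{I_+(e_p)}\h\big)R\big(\frac{I_-(e_p)}\h\big)}.$$

For the upper corner, let $\w=Bi+\ii Ai$, $b_\pm=V_\pm'(L_\pm)^{1/3}$ and $\mathsf b=\frac23(b_+^{-3}+b_-^{-3})$. For $s\in\R$ and $z_\pm=s/b_\pm^2$, we set
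$$\Pi(s)=\frac{\pi\left(b_+\w'(z_+)\w(z_-)+b_-\w(z_+)\w'(z_-)\right)}{2\sqrt{b_+b_-}},\qquad\Gamma(s)=\Pi(s)\,\ex^{-\mathsf bs^{3/2}}.$$
Lemma \ref{lem_model} shows that $|\Pi|>1$ and that $\Gamma$ has a continuous argument $\chi$ which vanishes at $\pm\infty$. The number $1/|\Pi|$ is the modulus of the transmission coefficient of a wedge with slopes $b_\pm^3$. Finally, let
$$s(E)=\Big(\frac{S(E)}{\mathsf b\h}\Big)^{2/3}\ \mbox{ if }E\leq1,\qquad s(E)=\frac{1-E}{\h^{2/3}}\ \mbox{ if }E\geq1,$$
and
$$s_p=s(e_p),\qquad\tau_p=\frac1{|\Pi(s_p)|},\qquad\eps_p=\min\Big(\h^{1/3},\ \frac1{p+1}+\frac{\h}{|e_p-1|^{3/2}}\Big).$$

\subsection{Spectral bands and spectral gaps at every energy}

\noindent\textbf{Notation.} Let $g_p$ be the solution of $I(g_p)=(p+1)\pi\h$. We set $\rho_p=\arccos\tau_p$. We also set $\tilde\rho_p=0$ if $e_p\leq1$, and
$$\tilde\rho_p=\frac{\h\,(V_+'(0)+V_-'(0))}{8e_p^{3/2}}\,\ex^{2\ii I_+(g_p)/\h}\quad\mbox{ if }e_p>1.$$

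\begin{theo}\label{thm_main}
Let $V$ be a corner potential. Then $\eps_p=\OO((p+\h^{-1})^{-1/3})$, and there is $K_0$ such that the following holds for all $\h>0$ and $p\geq0$ with $p+\h^{-1}\geq K_0$.
\begin{enumerate}
\item The width of the $p$-th band is
\begin{equation}\label{eq_width}
\delta_p=2\Lambda_p\arcsin(\tau_p)\,(1+\OO(\eps_p)).
\end{equation}
\item More precisely, $E_p=e_p+\Lambda_p(\chi(s_p)+\OO(\eps_p))$ and, for $k\in[0,\pi]$,
$$E_p(k)=E_p-(-1)^p\Lambda_p\arcsin(\tau_p\cos k)\,(1+\OO(\eps_p)).$$
\item The width of the $p$-th gap is
\begin{equation}\label{eq_gap}
\gamma_p=\frac2\pi(e_{p+1}-e_p)\big(|\rho_p-\tilde\rho_p|+\OO(\eps_p\rho_p)\big).
\end{equation}
\end{enumerate}
\end{theo}

\noindent\textbf{Remark.} When $s_p\to+\infty$, $\tau_p$ is equivalent to the tunnelling factor $\ex^{-S(e_p)/\h}$. When $s_p$ is bounded, bands and gaps are both of order $\h$. This transition contains a number of bands of order $\h^{-1/3}$. Above it, \eqref{eq_gap} describes the interference of the waves reflected by the two corners.

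Formula \eqref{eq_gap} gives an equivalent of $\gamma_p$ for all the gaps up to a fixed energy larger than $1$. It does so for all the gaps if $V'_+(L_+)+V'_-(L_-)>V_+'(0)+V_-'(0)$. Where $\rho_p$ and $\tilde\rho_p$ cancel, it is only an upper bound.

\medskip
At low energies, the shape of the barrier may be arbitrary.

\begin{theo}\label{thm_low}
Assume only that $V_\pm\in C^4([0,L_\pm])$, $V_\pm(0)=0<V_\pm'(0)$ and $V_\pm>0$ on $(0,L_\pm]$. Fix $E_*\in(0,V(L_+))$ such that $V_\pm'>0$ wherever $V_\pm\leq E_*$. For small $\h$, uniformly in the $p$ such that $e_p\leq E_*$,
\begin{gather*}
E_p=e_p+\OO(\h^2/e_p),\qquad\gamma_p=e_{p+1}-e_p+\OO(\h^2/e_p),\\
E_p(k)=E_p-(-1)^p\Lambda_p\,\ex^{-S(e_p)/\h}\cos k\,\big(1+\OO(\h/e_p)\big).
\end{gather*}
In particular, if $V$ is even and $p$ is fixed, then with $\ell=(V_+'(0)\h)^{2/3}$,
\begin{equation}\label{eq_fixed}
\delta_p=\frac{\ell}{\nu_p}\exp\Big(-\frac1\h\int_0^L\sqrt V\,\dd x+\frac{\fa_p\ell}{2\h}\int_0^L\frac{\dd x}{\sqrt V}\Big)\big(1+\OO(\h^{1/3})\big).
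\end{equation}
\end{theo}

\noindent Every small enough $E_*$ is admissible. For $V_\pm(x)=x$, \eqref{eq_fixed} is \eqref{eq_BL}.

\begin{cor}\label{cor_measure}
For a corner potential, as $\h$ tends to $0$, the Lebesgue measure of the spectrum in the range of $V$ is
$$|\sigma(H)\cap[0,1]|=\frac{2\h^{2/3}}\pi\int_0^{+\infty}\arcsin\frac1{|\Pi(s)|}\,\dd s+\OO(\h).$$
\end{cor}

\noindent\textbf{Remark.} The spectral density $D(\cc)$ of \cite{BL} differs from this measure by $\OO(\h)$, so its limit $D_V$ is $0$. This improves the upper bound $D_V\leq(\frac23)^{1/3}$ of \cite[Corollary 1]{BL}. It also shows that the strict inequality $D_V>0$ stated there does not hold.

\subsection{Explicit estimates for the periodic Airy-Schr\"odinger operator}

\noindent\textbf{Notation.} Write $\w=M\ex^{\ii\theta}$ and $\w'=N\ex^{\ii\phi}$, where $M,N>0$ and where $\theta,\phi$ are continuous and vanish at $+\infty$. Let $\vartheta=\theta-\phi$. For $\lambda\geq0$, we set
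$$\Theta_{2j}(\lambda)=\phi(-\lambda)-j\pi,\qquad\Theta_{2j+1}(\lambda)=\theta(-\lambda)-(j+1)\pi.$$
The function $\Theta_p$ is increasing and vanishes at $\fa_p$. The solution $c_p$ of $\Theta_p=\frac\pi6$ is the constant so denoted in \cite{BL}. For $\cc\geq c_p$, the $p$-th band lies in the range of $V$.

\begin{theo}\label{thm_airy}
Consider the periodic Airy-Schr\"odinger operator. Let $p\geq0$, $\cc\geq c_p$ and $y_p=\cc-\fa_p$.
\begin{enumerate}
\item There is an absolute constant $C$ such that
\begin{equation}\label{eq_airy1}
\Big|\frac{\vartheta(y_p)}{\cc\delta_p}-\nu_p\Big|\leq\min\Big(\frac23,\ C\ex^{-y_p^{3/2}}\Big).
\end{equation}
\item One has
\begin{equation}\label{eq_airy2}
\frac{0.92}{\nu_p+\frac23}\,\ex^{-\frac43y_p^{3/2}}\leq\cc\delta_p\leq\frac{1.16}{\nu_p-\frac23}\,\ex^{-\frac43y_p^{3/2}}.
\end{equation}
\item Let $\h\to0$, with $p$ depending on $\h$. Then $\cc\delta_p$ is equivalent to the main term of \eqref{eq_BL} if and only if $p=o(\h^{-1/4})$.
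\item For $\cc=c_p$ and $p\to+\infty$, the relative error in \eqref{eq_width} is exactly of order $\h^{1/3}$.
\end{enumerate}
\end{theo}

\noindent Thus \eqref{eq_BL} describes a vanishing proportion of the bands in the range of $V$, whose number is of order $\h^{-1}$. The bounds \eqref{eq_airy2} hold for all of them.

For this operator, the two reflections in \eqref{eq_gap} nearly cancel at high energy when $p$ is odd. Our last result deals with these gaps too.

\begin{theo}\label{thm_open}
\begin{enumerate}
\item If the two branches of a corner potential are affine, then $\gamma_p>0$ for every $p\geq0$ and every $\h>0$.
\item For the periodic Airy-Schr\"odinger operator, uniformly for $e_p\geq2$ and $p$ large,
$$\gamma_p=\frac{\h^2}4\,\frac{(e_p-1)^{-3/2}+(-1)^pe_p^{-3/2}}{\sqrt{e_p}-\sqrt{e_p-1}}\,\big(1+\OO(p^{-1})\big).$$
\end{enumerate}
\end{theo}

\noindent In \cite{BL}, the gaps in the range of $V$ are proved to be open. The analyticity of finite-gap potentials, also invoked there, shows only that infinitely many gaps are open.

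\subsection{Outline of the paper}
Section \ref{sec_disc} expresses $\Delta$ through one reflection coefficient for each corner. Section \ref{sec_sol} gives the asymptotics of the solutions on a branch, and of their derivatives in $E$. Theorem \ref{thm_low} is proved in Section \ref{sec_low}. Theorem \ref{thm_main} and Corollary \ref{cor_measure} are proved in Section \ref{sec_top}, and Theorems \ref{thm_airy} and \ref{thm_open} in Section \ref{sec_airy}. Two Volterra estimates are postponed to Appendix \ref{sec_app}.

\section{The band structure and the reflection coefficients}\label{sec_disc}

\noindent A complex solution $w_\pm$ of $\h^2w''=(V_\pm-E)w$ on $[0,L_\pm]$ is called \emph{normalized} if $\operatorname{Im}(\h\bar w_\pm w_\pm')=-1$. Given such a solution on each branch, we set
$$m_\pm=\frac{\h w_\pm'}{w_\pm},\qquad P=w_+w_-(m_++m_-),\qquad Q=w_+\bar w_-(m_++\bar m_-),\qquad r=\frac QP.$$
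The index $0$ on $P$, $Q$, $r$ means that both solutions are evaluated at $0$. The index $1$ means that $w_\pm$ is evaluated at $L_\pm$.

\begin{prop}\label{prop_disc}
One has $|r_0|,|r_1|<1$ and $\Delta=2\operatorname{Re}\mathcal M$, where
$$\mathcal M=\tfrac14(P_0\bar P_1-Q_0\bar Q_1)=\tfrac14P_0\bar P_1(1-r_0\bar r_1).$$
Moreover, there are $\Phi\in\R$ and $\omega\in(0,\frac\pi2]$ such that
\begin{equation}\label{eq_polar}
\mathcal M=\frac{\ex^{\ii\Phi}}{\sin\omega},\qquad\Delta=\frac{2\cos\Phi}{\sin\omega},\qquad\cos\omega=\Big|\frac{r_1-r_0}{1-r_0\bar r_1}\Big|.
\end{equation}
At a closed gap, $|P_0|=|P_1|$.
\end{prop}

\begin{demo}
Let $\Sigma=\mathrm{diag}(1,-1)$ and $W_\pm=\left(\begin{smallmatrix}w_\pm&\bar w_\pm\\ \h w_\pm'&\h\bar w_\pm'\end{smallmatrix}\right)$. Then $\det W_\pm=2\ii$ and
$$X:=W_+^{-1}\Sigma W_-=\frac1{2\ii}\begin{pmatrix}\bar Q&\bar P\\-P&-Q\end{pmatrix}.$$
As $\det X=-1$, we get $|P|^2-|Q|^2=4$. The monodromy matrix from $-L_-$ to $L_+$ is
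$$W_+(L_+)W_+(0)^{-1}\,\Sigma\,W_-(0)W_-(L_-)^{-1}\,\Sigma.$$
It is conjugate to $X_0X_1^{-1}$, whose trace is $2\operatorname{Re}\mathcal M$. At a closed gap $X_0=\pm X_1$, which gives the last assertion. Finally, $|P|^2=4/(1-|r|^2)$ yields
$$|\mathcal M|^{-2}=\frac{(1-|r_0|^2)(1-|r_1|^2)}{|1-r_0\bar r_1|^2}=1-\Big|\frac{r_1-r_0}{1-r_0\bar r_1}\Big|^2,$$
and \eqref{eq_polar} follows.
\end{demo}

\section{Asymptotics of the Airy functions and of the solutions}\label{sec_sol}

\subsection{The Airy functions and the wedge}
We use three standard facts \cite[\S9.7, \S9.8 and (9.11.4)]{DLMF}. First, as $z\to\pm\infty$,
\begin{equation}\label{eq_exp}
\w\sim\frac{\ex^{\frac23z^{3/2}}}{\sqrt\pi\,z^{1/4}}\Big(1+\frac5{48z^{3/2}}+\dots\Big),\qquad
\w'\sim\frac{z^{1/4}\ex^{\frac23z^{3/2}}}{\sqrt\pi}\Big(1-\frac7{48z^{3/2}}+\dots\Big).
\end{equation}
These series in $z^{-3/2}$ may be differentiated. The phases $\theta$ and $-\phi$ are equivalent to $\frac12\ex^{-\frac43z^{3/2}}$ at $+\infty$. Second, $\theta(-t)-\frac23t^{3/2}$ tends to $\frac\pi4$ as $t\to+\infty$. Third,
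\begin{equation}\label{eq_laplace}
F(z):=M(z)^2=\pi^{-3/2}\int_0^{+\infty}t^{-1/2}\ex^{zt-t^3/12}\,\dd t.
\end{equation}
The Airy equation and the Wronskian give
\begin{equation}\label{eq_id}
\begin{gathered}
\theta'=-\frac1{\pi M^2},\qquad\phi'=\frac z{\pi N^2},\qquad\sin\vartheta=\frac1{\pi MN},\qquad\cot\vartheta=\frac\pi2F',\\
F''=2N^2+2zF,\qquad(N^2)'=zF'.
\end{gathered}
\end{equation}
By \eqref{eq_laplace}, all the derivatives of $F$ are positive. Hence $\vartheta$ decreases from $\frac\pi2$ to $0$ on $\R$. We also have $\theta(0)=-\phi(0)=\frac\pi6$.

\begin{lem}\label{lem_model}
Let $b=(b_+,b_-)$ vary in a compact subset of $(0,+\infty)^2$, and let $\m_\pm=b_\pm\w'(z_\pm)/\w(z_\pm)$.
\begin{enumerate}
\item One has $|\m_\pm|\leq|\m_++\m_-|$. The function $|\Pi|$ is larger than $1$ and strictly increasing. If $\Omega=\arcsin(1/|\Pi|)$ and $\rho=\frac\pi2-\Omega$, then
$$\sin\rho=\Big|\frac{\m_++\bar\m_-}{\m_++\m_-}\Big|.$$
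\item The function $\Gamma$ has a $C^1$ logarithm on $\R$ such that $\log\Gamma$ and $\partial_b\log\Gamma$ are $\OO(\jb s^{-3/2})$ and $\partial_s\log\Gamma=\OO(\jb s^{-5/2})$. Also $\partial_b\log\m_\pm=\OO(\jb s^{-3/2})$.
\item For $s\geq0$, $\Omega\asymp\ex^{-\mathsf bs^{3/2}}$ and $\Omega'=\OO(\jb s^{1/2}\Omega)$. On $\R$, $\rho'=\OO(\rho/\jb s)$. As $s\to-\infty$,
$$\rho(s)=\frac{b_+^3+b_-^3}{8|s|^{3/2}}\big(1+\OO(|s|^{-3/2})\big).$$
\end{enumerate}
\end{lem}

\begin{demo}
\textbf{(1)} The argument of $\m_\pm$ is $-\vartheta(z_\pm)$. Thus both numbers lie in the open fourth quadrant, which gives the first inequality and $\m_++\bar\m_-\neq0$. Write $F_\pm=F(z_\pm)$, and similarly for $N$, $F'$ and $F''$. Since $\operatorname{Im}\m_\pm=-b_\pm/(\pi F_\pm)$,
$$|\Pi|^{-2}=\frac{4\operatorname{Im}\m_+\operatorname{Im}\m_-}{|\m_++\m_-|^2}=1-\Big|\frac{\m_++\bar\m_-}{\m_++\m_-}\Big|^2.$$
Expanding the square, we also find
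$$|\Pi|^2=\frac{\pi^2}{4b_+b_-}\left(b_+^2N_+^2F_-+b_-^2F_+N_-^2\right)+\frac{\pi^2}8F_+'F_-'+\frac12.$$
By \eqref{eq_id} and $b_+^2z_+=b_-^2z_-$, the derivative of this expression in $s$ is
$$\frac{\pi^2}8(b_+^{-3}+b_-^{-3})\left(b_+F_+''F_-'+b_-F_+'F_-''\right)>0.$$

\noindent\textbf{(2)} A continuous argument of $\Pi$ is $\theta(z_+)+\theta(z_-)+\arg(\m_++\m_-)$, with the last term in $(-\frac\pi2,0)$. This term tends to $0$ at $+\infty$ and to $-\frac\pi2$ at $-\infty$. The corresponding argument of $\Gamma$ therefore tends to $0$ at both ends. By \eqref{eq_exp}, $\Gamma$ and $s^{-1/2}\m_\pm$ have differentiable expansions in $s^{-3/2}$ with constant term $1$. The estimates follow.

\noindent\textbf{(3)} For $s\geq0$, use $|\Pi|=|\Gamma|\ex^{\mathsf bs^{3/2}}\geq|\Pi(0)|>1$ and point (2). For $s\to-\infty$, insert the differentiable expansion $\m_\pm=-\ii|s|^{1/2}+b_\pm^3/(4|s|)+\OO(|s|^{-5/2})$ in point (1).
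\end{demo}

\subsection{The solutions on one branch}
In this subsection, $V$ stands for one of the branches. Let $\mathcal J$ be a compact interval of energies. Assume that $V$ has a $C^4$ extension to $\R$ such that, for $E$ near $\mathcal J$, the function $V-E$ has a single zero $x_E$, with $V'(x_E)>0$. Langer's variable $\zeta(x,E)$ has the sign of $x-x_E$ and satisfies
$$\tfrac23|\zeta|^{3/2}=\Big|\int_{x_E}^x|V-E|^{1/2}\Big|.$$
We set $z=\h^{-2/3}\zeta$, $\kappa=\h^{1/3}\partial_x\zeta$ and $\Xi(z)=\frac23[z]_+^{3/2}$. Note that $\kappa^2z=V-E$.

\medskip
\noindent\textbf{Notation.} $\RR(\eta)$ denotes a function which is $\OO(\eta)$ and whose derivative in $E$ is $\OO(1)$. This class is stable under multiplication by a bounded function whose derivative in $E$ is $\OO(1/\eta)$.

\begin{prop}\label{prop_langer}
The functions $\zeta$ and $\partial_x\zeta>0$ are $C^3$ in $(x,E)$. Let $\eta=\h^{2/3}\jb z^{-1/2}$. For small $\h$ and $E\in\mathcal J$, there is a normalized solution $w=B+\ii A$, with $A$ and $B$ real, such that uniformly on the branch
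\begin{align*}
\kappa^{1/2}w&=\sqrt\pi\,\w(z)(1+\RR(\eta)),&\kappa^{1/2}A&=\sqrt\pi Ai(z)+\jb z^{-1/4}\ex^{-\Xi(z)}\RR(\eta),\\
\kappa^{-1/2}\h w'&=\sqrt\pi\,\w'(z)(1+\RR(\eta)),&\kappa^{-1/2}\h A'&=\sqrt\pi Ai'(z)+\jb z^{1/4}\ex^{-\Xi(z)}\RR(\eta).
\end{align*}
In particular, the logarithmic derivatives in $E$ of $w$ and $w'$ are $\OO(1/\eta)$, hence $\OO(1/\h)$.
\end{prop}

\noindent Above the maximum of a corner potential, we set
$$d=E-1,\qquad\alpha_1=\h d^{-3/2},\qquad\alpha_2=\alpha_1+\h d^{-1/2},$$
as well as $n=\sqrt{E-V}$ and $\varphi=\h^{-1}\int_0^xn$. Observe that $\h\sqrt E/d=\OO(\alpha_2)$.

\begin{prop}\label{prop_wkb}
Let $\h>0$ be arbitrary. If $\alpha_2$ is small enough, there is a normalized solution $w$ such that
$$w=n^{-1/2}\ex^{-\ii\varphi}u,\qquad\frac{\h w'}w=n\Big(-\ii+\frac{\h V'}{4n^3}+v\Big),$$
where $u=1+\OO(\alpha_1)$, $v=\OO(\alpha_1\alpha_2)$, and $\partial_Eu$, $\partial_Ev$ are $\OO(\alpha_1I'/\h)$.
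\end{prop}

\noindent Both propositions are proved in Appendix \ref{sec_app}.

\section{The spectral bands below the maximum}\label{sec_low}

\begin{demo} (of Theorem \ref{thm_low}).
By compactness, the assumption on $E_*$ holds for some $E^*>E_*$. Each branch then has an extension to which Proposition \ref{prop_langer} applies with $\mathcal J=[0,E^*]$. On this interval,
\begin{equation}\label{eq_action}
I_\pm(E)=E^{3/2}\int_0^1\sqrt{1-t}\,(V_\pm^{-1})'(Et)\,\dd t,
\end{equation}
and the integral is a positive $C^3$ function of $E$. The function $S=\frac23\sum_\pm\zeta_\pm(L_\pm,E)^{3/2}$ is also positive and $C^3$.

\medskip
\noindent\emph{Step 1: the barrier.} At $x=L_\pm$ we have $z_\pm\asymp\h^{-2/3}$, and $\kappa_\pm^2z_\pm$ takes the same value on both branches. By \eqref{eq_exp}, $\h B_+'B_-$ and $\h B_+B_-'$ are both equal to $\ex^{S/\h}(1+\OO(\h))$ there. Let $Z$ be their sum. The quotients $A_\pm/B_\pm$ and $A_\pm'/B_\pm'$ are exponentially small at $L_\pm$, together with their derivatives in $E$. The same is thus true of $P_1/Z-1$ and $Q_1/Z-1$. On the other hand, $P_0$, $Q_0$ and their derivatives are bounded by a power of $1/\h$. Since $\operatorname{Re}(P_0-Q_0)=-2\h(A_+A_-)'(0)$, Proposition \ref{prop_disc} gives
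\begin{equation}\label{eq_ZG}
\Delta=ZG,\qquad Z=2\ex^{S/\h}(1+\OO(\h)),\qquad G=-\h(A_+A_-)'(0)+\RR(\h).
\end{equation}

\noindent\emph{Step 2: the zeroes of $\Delta$.} At $x=0$, write $z_\pm=-t_\pm$. Then $\frac23t_\pm^{3/2}=I_\pm/\h$ and $\kappa_\pm^2t_\pm=E$. Choose $\epsilon>0$, independent of $\h$, such that $t_\pm\leq1$ for $0\leq E\leq\epsilon\h^{2/3}$. As $Ai>0>Ai'$ on $[-1,0]$, we have $G>0$ for these energies when $\h$ is small.

Now let $E\geq\epsilon\h^{2/3}$ and $\eta=\h/\sqrt E$. This number is $\OO(\h^{2/3})$ and $\OO(E)$, and it is comparable to the $\eta$ of Proposition \ref{prop_langer} at $x=0$. Write $R_\pm=R(I_\pm/\h)\asymp1$, $\beta_\pm=\beta(I_\pm/\h)$ and $\Psi=\beta_++\beta_-$. Then $\Psi'\asymp1/\eta$, the derivatives of $R_\pm$ and $\beta_\pm$ are $\OO(1/\eta)$, and
$$E^{1/4}A_\pm(0)=R_\pm\sin\beta_\pm+\RR(\eta),\qquad-E^{-1/4}\h A_\pm'(0)=R_\pm\cos\beta_\pm+\RR(\eta).$$
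Therefore
$$\tilde G:=\frac G{R_+R_-}=\sin\Psi+\RR(\eta).$$
As a function of $\Psi$, $\tilde G$ is thus within $\OO(\eta)$ of the sine in the $C^1$ sense. At $E=\epsilon\h^{2/3}$, $\Psi$ stays in a compact subset of $(0,\pi)$. Hence the successive zeroes of $\Delta$ occur near $\Psi=\pi,2\pi,\dots$, one near each value, and $\Psi(E_p)=(p+1)\pi+\OO(\eta)$.

On the $p$-th band, $|G|\leq2/Z$ is exponentially small. Since the band is connected, on all of it
\begin{equation}\label{eq_onband}
\Psi=(p+1)\pi+\OO(\eta),\qquad E=e_p+\OO(\eta^2)=e_p+\OO(\h^2/e_p).
\end{equation}
This proves the estimates of $E_p$ and $\gamma_p$.

\medskip
\noindent\emph{Step 3: the shape of the band.} By \eqref{eq_beta},
$$\Psi'=\frac{I'}\h+\frac16\sum_\pm\frac{I_\pm'}{I_\pm}\sin2\beta_\pm.$$
By \eqref{eq_action}, $I_\pm'/I_\pm=\frac3{2E}+\OO(1)$. On the band,
$$\sin2\beta_++\sin2\beta_-=2\sin\Psi\cos(\beta_+-\beta_-)=\OO(\eta).$$
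Hence $\Psi'=I'/\h+\OO(1)$ there. With \eqref{eq_onband}, we obtain on the band
$$\tilde G'=(-1)^{p+1}\frac{I'(e_p)}\h(1+\OO(\eta)),\qquad R_\pm=R_\pm(e_p)(1+\OO(\eta)),$$
and $S=S(e_p)+\OO(\h^2/e_p)$. We integrate $\tilde G'$ from $E_p$ to $E_p(k)$ and use \eqref{eq_ZG}:
$$\cos k=(-1)^{p+1}\ex^{S(e_p)/\h}\,\frac{E_p(k)-E_p}{\Lambda_p}\,\big(1+\OO(\h/e_p)\big).$$
This is the announced formula.

If $V$ is even, then $t_\pm=\fa_p$ and $R_\pm^2=\nu_p/\sqrt{\fa_p}$ at $E=e_p$. For fixed $p$, \eqref{eq_action} gives $e_p=\fa_p\ell+\OO(\h^{4/3})$ and $2\Lambda_p=\ell\nu_p^{-1}(1+\OO(\h^{2/3}))$. Taylor's formula for $S$ at $0$ then gives \eqref{eq_fixed}.
\end{demo}

\section{The spectral bands and gaps near and above the maximum}\label{sec_top}

\noindent In this section $V$ is a corner potential. We fix a large constant $K$ and set
$$J_p=\{E\ :\ |I(E)-I(e_p)|\leq K\h\}.$$

\subsection{Preliminaries on the actions and on the phase}

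\begin{lem}\label{lem_actions}
\begin{enumerate}
\item One has $I'\asymp\sqrt E/(1+E)$, $\eps_p=\OO((p+\h^{-1})^{-1/3})$, and
$$\frac{I(e_p)}\h=\Big(p+\frac12\Big)\pi+\OO\Big(\frac1{p+1}\Big),\qquad\frac1{p+1}\asymp\h\big(e_p^{-3/2}+e_p^{-1/2}\big).$$
\item If $e_p\leq1+\h^{4/9}$ and $\eps_p<1$, then $\h\leq\eps_p$. If $e_p>1+\h^{4/9}$, then $\alpha_2(e_p)=\OO(\eps_p)$.
\item If $e_p\geq\frac12$ and $\eps_p$ is small, then $\frac1{p+1}=\OO(\eps_p)$ and
$$I'/\h=\Lambda_p^{-1}(1+\OO(\eps_p))\ \mbox{ on }J_p,\qquad e_{p+1}-e_p=\pi\Lambda_p(1+\OO(\eps_p)).$$
\end{enumerate}
\end{lem}

\begin{demo}
\textbf{(1)} Taking $V_\pm$ as the variable of integration, we see that $I_\pm$ is $C^1$, that $I_\pm\asymp E^{3/2}/(1+E)$ and that $I_\pm'\asymp\sqrt E/(1+E)$. The definition of $e_p$ and \eqref{eq_beta} give $I_\pm(e_p)\asymp(p+1)\h$, and then the two displayed relations. If $e_p\leq2$, then $\h=\OO(\frac1{p+1})$. If $e_p\geq2$, then $\h|e_p-1|^{-3/2}=\OO(\frac1{p+1})$. In both cases $\eps_p=\OO((p+1)^{-1/3})$, and we always have $\eps_p\leq\h^{1/3}$.

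\noindent\textbf{(2)} In the first case $|e_p-1|\leq\max(1,\h^{4/9})$, so $\eps_p\geq\min(\h,\h^{1/3})$. In the second case $\alpha_1(e_p)\leq\eps_p$. The term $\h d^{-1/2}$ is at most $\alpha_1$ if $d\leq1$. If $d\geq1$, it is $\OO(\min(\h,\frac1{p+1}))$, and $\min(\h,\frac1{p+1})\leq\eps_p$.

\noindent\textbf{(3)} Here $\frac1{p+1}=\OO(\h)$, which gives the first claim. By \eqref{eq_beta}, $\Lambda_p=\h I'(e_p)^{-1}(1+\OO(\eps_p))$. The interval $J_p$ has length $\OO(\h\sqrt{e_p})$. For $E\geq\frac14$ and $E\neq1$, one has $I''/I'=\OO(E^{-1/2}|E-1|^{-1/2})$. This follows from \eqref{eq_action} if $E<1$ and from direct differentiation if $E>1$. The variation of $\log I'$ on $J_p$ is therefore $\OO(\frac1{p+1})$ if $e_p\geq2$, and $\OO(\min(\h^{1/2},\h|e_p-1|^{-1/2}))$ otherwise. Both quantities are $\OO(\eps_p)$. The last claim follows from point (1).
\end{demo}

\begin{lem}\label{lem_reduction}
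Let $e_p\geq\frac12$ and let $\eps_p$ be small. Assume that the phase $\Phi$ of \eqref{eq_polar} has a $C^1$ determination on $J_p$ such that
\begin{itemize}
\item[(A)] $\Phi'=\h^{-1}I'(1+\OO(\eps_p))$, $\Phi(e_p)=\h^{-1}I(e_p)-\chi(s_p)+\OO(\eps_p)$, and $\Phi(E_q)=(q+\frac12)\pi$ whenever $E_q\in J_p$.
\end{itemize}
Then $J_p$ contains the bands of index $q\in\{p,p+1\}$, and at $E=E_q(k)$,
\begin{equation}\label{eq_edges}
\Phi=(q+\tfrac12)\pi-(-1)^q\arcsin(\sin\omega\cos k).
\end{equation}
The three conclusions of Theorem \ref{thm_main} hold if, in addition,
\begin{itemize}
\item[(B)] $\omega=\Omega(s_p)(1+\OO(\eps_p))$ on the $p$-th band;
\item[(C)] $\frac\pi2-\omega=|\rho_p-\tilde\rho_p|+\OO(\eps_p\rho_p)$ at $E^p_{\max}$ and at $E^{p+1}_{\min}$.
\end{itemize}
\end{lem}

\begin{demo}
As $K$ is large and $\chi$ is bounded, $\Phi(J_p)$ contains $[p\pi,(p+2)\pi]$. Where $\Phi\in\pi\mathbb Z$, we have $|\Delta|\geq2$. Hence $q\pi\leq\Phi\leq(q+1)\pi$ on the $q$-th band, and \eqref{eq_edges} follows from \eqref{eq_polar}.

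By Lemma \ref{lem_actions}, $\Phi'=\Lambda_p^{-1}(1+\OO(\eps_p))$, so (A) gives the position of $E_p$. The function $\omega\mapsto\arcsin(\sin\omega\cos k)$ is $|\cos k|$-Lipschitz, and its modulus is at least $\frac2\pi\omega|\cos k|$. Thus \eqref{eq_edges} and (B) give the formula for $E_p(k)$, and hence \eqref{eq_width}. By \eqref{eq_edges} again,
$$\gamma_p=\Lambda_p\big(\pi-\omega(E^p_{\max})-\omega(E^{p+1}_{\min})\big)(1+\OO(\eps_p)).$$
If $e_p>1$, then $\rho_p\asymp\min(1,\h(e_p-1)^{-3/2})$ by Lemma \ref{lem_model}, while $|\tilde\rho_p|\asymp\h e_p^{-3/2}=\OO(1)$. So $\tilde\rho_p=\OO(\rho_p)$ in all cases, and (C) gives \eqref{eq_gap}.
\end{demo}

\subsection{The three energy regimes}

\begin{demo} (of Theorem \ref{thm_main}).
By Lemma \ref{lem_actions}, $\eps_p$ is as small as we wish when $K_0$ is large. In the first two cases below, $\h\leq\eps_p$ is then small too.

\medskip
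\noindent\emph{First case: $e_p\leq\frac12$.} We have $\h=\OO(e_p^{3/2})$, hence $\h/e_p=\OO(\eps_p)$. Also $e_{p+1}-e_p\asymp\Lambda_p\asymp\h/\sqrt{e_p}$. Lemma \ref{lem_model} gives $\tau_p=\ex^{-S(e_p)/\h}(1+\OO(\h))$ and $\chi(s_p)=\OO(\h)$. The three conclusions follow from Theorem \ref{thm_low} with $E_*=\frac12$.

\medskip
\noindent\emph{Second case: $\frac12<e_p\leq1+\h^{4/9}$.} Extend the branches to $\R$ with derivatives bounded below by a positive constant, and apply Proposition \ref{prop_langer} with $\mathcal J=[\frac14,2]$. Let $\tilde I_\pm=\int_0^{x_E}\sqrt{E-V_\pm}$ for the extended branches, and $\tilde I=\tilde I_++\tilde I_-$. At $x=0$, \eqref{eq_exp} gives
$$w_\pm=E^{-1/4}\ex^{\ii(\tilde I_\pm/\h+\pi/4)}(1+\RR(\h)),\qquad m_\pm=-\ii\sqrt E\,(1+\RR(\h)).$$
Hence $P_0=2\ex^{\ii\tilde I/\h}(1+\RR(\h))$ and $r_0=\RR(\h)$.

At $x=L_\pm$, we have $\kappa_\pm=\h^{1/3}\tilde b_\pm$ and $z_\pm=\tilde s/\tilde b_\pm^2$, where
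$$\tilde s=(1-E)\h^{-2/3},\qquad\tilde b_\pm=\partial_x\zeta_\pm(L_\pm,E)=b_\pm+\OO(|E-1|).$$
As in \eqref{eq_action}, $(1-E)^{-3/2}S(E)$ is positive and $C^3$ on $[0,1]$, with value $\mathsf b$ at $1$. So $s=s(E)$ satisfies
\begin{equation}\label{eq_s}
s/\tilde s\asymp1,\qquad s=\tilde s\,(1+\OO(|E-1|)),\qquad s'=\OO(\h^{-2/3}).
\end{equation}
Let $\eta=\h^{2/3}\jb s^{-1/2}$. Both $\h$ and $|E-1|\jb s^{-3/2}$ are $\OO(\eta)$. Proposition \ref{prop_langer} gives $m_\pm=\h^{1/3}\m_\pm(\tilde s;\tilde b)(1+\RR(\eta))$. By point (1) of Lemma \ref{lem_model}, there is no cancellation in $m_++m_-$. Therefore
$$P_1=2\Pi(\tilde s;\tilde b)(1+\RR(\eta)),\qquad|r_1|=\sin\rho(\tilde s;\tilde b)+\OO(\eta),\qquad\partial_Er_1=\OO(1/\h).$$
In particular $r_0\bar r_1=\RR(\h)$. Since $\frac23(z_+^{3/2}+z_-^{3/2})=(S+\ii(\tilde I-I))/\h$, we arrive at
$$\mathcal M=\overline{\Gamma(\tilde s;\tilde b)}\,\ex^{(S+\ii I)/\h}(1+\RR(\eta)).$$
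By point (2) of Lemma \ref{lem_model} and \eqref{eq_s}, $\log\Gamma(\tilde s;\tilde b)=\log\Gamma(s)+\OO(\eta)$. Hence, on $\mathcal J$,
\begin{equation}\label{eq_Phi}
\Phi=\frac I\h-\chi(s)+\OO(\eta),\qquad\Phi'=\frac{I'}\h+\OO\big(1+\h^{-2/3}\jb s^{-5/2}\big).
\end{equation}
By the definition of $s(E)$, we also get $\sin\omega=\sin\Omega(s)(1+\OO(\eta))$. For $s\geq0$, $\Omega(s)\leq\Omega(0)<\frac\pi2$. For $s\leq0$, we have $\tilde s=s$, and \eqref{eq_polar} and the bound on $\partial_b\log\m_\pm$ give $\cos\omega=|r_1|+\OO(\h)=\cos\Omega(s)+\OO(\eta)$. In both situations,
\begin{equation}\label{eq_omega}
\omega=\Omega(s)(1+\OO(\eta)).
\end{equation}

We check the assumptions of Lemma \ref{lem_reduction}. Here $\eps_p\asymp\min(\h^{1/3},\jb{s_p}^{-3/2})$ and $\jb{s_p}=\OO(\h^{-2/3})$. On $J_p$, we have $s=s_p+\OO(\h^{1/3})$, and both $\eta$ and $\h^{1/3}\jb s^{-1}$ are $\OO(\eps_p)$.

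(A) The two estimates follow from \eqref{eq_Phi}. The function $\Phi$ is increasing on $\mathcal J$, so $\Phi(E_q)-(q+\frac12)\pi$ is a multiple of $\pi$ independent of $q$. For $e_q\in[\frac13,\frac12]$, it is $\OO(\h)$ by Theorem \ref{thm_low} and Lemma \ref{lem_actions}. Hence it is zero.

(B) If $s_p\leq1$, then $\Omega\asymp1$ and $\Omega'=\OO(\jb s^{-1})$ on $J_p$, and \eqref{eq_omega} suffices. If $s_p\geq1$, then $\omega$, $\chi(s_p)$ and $\eps_p$ are $\OO(s_p^{-3/2})$. By \eqref{eq_edges}, $\Phi-\Phi(e_p)=\OO(s_p^{-3/2})$ on the band, and so $s-s_p=\OO(\h^{1/3}s_p^{-3/2})$. Point (3) of Lemma \ref{lem_model} gives $\Omega(s)=\Omega(s_p)(1+\OO(\h^{1/3}/s_p))$, as required.

(C) By \eqref{eq_omega} and $\rho'=\OO(\rho/\jb s)$, we have $\frac\pi2-\omega=\rho_p(1+\OO(\eps_p))+\OO(\eta)$ on $J_p$. If $e_p\leq1$, this is enough, because $\rho_p\asymp1$ and $\tilde\rho_p=0$. If $e_p>1$, then $|s_p|\leq\h^{-2/9}$. In that case $\eps_p$ and $\rho_p$ are both bounded below by a multiple of $\h^{1/3}$. Thus $\eta\leq\h^{2/3}$ and $\tilde\rho_p=\OO(\h)$ are $\OO(\eps_p\rho_p)$.

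\medskip
\noindent\emph{Third case: $e_p>1+\h^{4/9}$.} We use Proposition \ref{prop_wkb} on the half-line of energies where $\alpha_2$ is small. On $J_p$, $|E-e_p|=\OO(\h\sqrt{e_p})$, so $d=(e_p-1)(1+\OO(\eps_p))$ by Lemma \ref{lem_actions}. Hence $J_p$ lies in this half-line, and $\alpha_2=\OO(\eps_p)$ on $J_p$. Let
$$\varrho_0=\frac{\h(V_+'(0)+V_-'(0))}{8E^{3/2}},\qquad\varrho_1=\frac{\h(b_+^3+b_-^3)}{8d^{3/2}}.$$
Proposition \ref{prop_wkb} gives
\begin{gather*}
P_0=-2\ii(1+\OO(\alpha_1)),\qquad P_1=-2\ii\,\ex^{-\ii I/\h}(1+\OO(\alpha_1)),\\
r_0=\ii\varrho_0+\OO(\alpha_1\alpha_2),\qquad r_1=\ii\varrho_1\ex^{2\ii I_-/\h}+\OO(\alpha_1\alpha_2).
\end{gather*}
The remainders in the first line, as well as $r_0$ and $r_1$, have derivatives $\OO(\alpha_1I'/\h)$. Therefore
\begin{gather*}
\Phi=\frac I\h+\OO(\alpha_1),\qquad\Phi'=\frac{I'}\h(1+\OO(\alpha_1)),\\
\frac\pi2-\omega=\big|\varrho_1-\varrho_0\ex^{-2\ii I_-/\h}\big|+\OO(\alpha_1\alpha_2).
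\end{gather*}
Since $|s_p|^{-3/2}=\alpha_1(e_p)$, Lemma \ref{lem_model} gives $\chi(s_p)=\OO(\eps_p)$ and $\rho_p=\varrho_1(e_p)(1+\OO(\eps_p))\asymp\alpha_1(e_p)$.

As before, $\Phi(E_q)-(q+\frac12)\pi$ is independent of $q$ on the half-line. By the min-max principle, $|E_q-((q+\frac12)\pi\h/L)^2|\leq1$. Moreover $I(E)-L\sqrt E\to0$ as $E\to+\infty$. Letting $q\to+\infty$ at fixed $\h$ shows that this constant is zero. This proves (A). Condition (B) holds because $\omega$ and $\Omega(s_p)$ are both $\frac\pi2+\OO(\eps_p)$.

At the two ends of the gap, \eqref{eq_edges} gives $I/\h=(p+1)\pi+\OO(\eps_p)$. As $I_+$ and $I_-$ are increasing, $I_-=I_-(g_p)+\OO(\h\eps_p)$ there. Finally $\ex^{-2\ii I_-(g_p)/\h}=\ex^{2\ii I_+(g_p)/\h}$, which proves (C).
\end{demo}

\begin{demo} (of Corollary \ref{cor_measure}).
Near the energy $1$, the $p$-th band lies within $\OO(\h)$ of $e_p$. The measure is thus $\sum_{e_p\leq1}\delta_p+\OO(\h)$. The terms with $e_p\leq\frac12$ have an exponentially small sum. For the others, Theorem \ref{thm_main} and Lemma \ref{lem_actions} give
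$$\delta_p=\frac2\pi(e_{p+1}-e_p)\,\Omega(s(e_p))\,(1+\OO(\h^{1/3})).$$
This is a Riemann sum, with mesh $\OO(\h)$, of a bounded monotone function. The measure is therefore
$$\frac2\pi(1+\OO(\h^{1/3}))\int_0^1\Omega(s(E))\,\dd E+\OO(\h).$$
By \eqref{eq_s} and Lemma \ref{lem_model}, $\Omega(s)-\Omega(\tilde s)=\OO(\h^{2/3}\ex^{-\tilde s})$. The change of variable $E=1-\h^{2/3}\tilde s$ ends the proof.
\end{demo}

\section{The periodic Airy-Schr\"odinger operator}\label{sec_airy}

\subsection{Exact equations for the band edges}
If the branches are affine, then $\kappa_\pm=\h^{1/3}b_\pm$, and $\sqrt{\pi/\kappa_\pm}\,\w((V_\pm-E)/\kappa_\pm^2)$ is an exact normalized solution. With $\lambda=\cc E$, we get
\begin{equation}\label{eq_exact}
P_0=2\Pi(-\lambda),\qquad P_1=2\Pi(\cc-\lambda).
\end{equation}
If moreover $b_\pm=1$, then $P=2\ex^{\ii(\theta+\phi)}/\sin\vartheta$ and $Q=2\cot\vartheta$. Let the indices $0$ and $1$ denote evaluation at $-\lambda$ and at $\cc-\lambda$. Proposition \ref{prop_disc} then gives
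\begin{equation}\label{eq_factor}
\begin{aligned}
\sin\vartheta_0\sin\vartheta_1\,(\Delta-2)&=-4\sin(\theta_0-\theta_1)\sin(\phi_0-\phi_1),\\
\sin\vartheta_0\sin\vartheta_1\,(\Delta+2)&=-4\sin(\theta_0-\phi_1)\sin(\phi_0-\theta_1).
\end{aligned}
\end{equation}
The four factors correspond to the four edge equations of \cite{BL}.

\begin{lem}\label{lem_phases}
\begin{enumerate}
\item One has $\Theta_p'(\fa_p)=\nu_p$. On $(0,+\infty)$, $\Theta_p'(\lambda)$ is strictly increasing and $\Theta_p'(\lambda)/\lambda$ is decreasing.
\item For $z\geq0$, $-\frac23<\theta'(z)<0\leq\phi'(z)\leq\frac23$.
\item For $z\geq0$, $0.92\leq\vartheta(z)\,\ex^{\frac43z^{3/2}}\leq1.16$.
\end{enumerate}
\end{lem}

\begin{demo}
\textbf{(1)} By \eqref{eq_id}, $\Theta_p'$ equals $1/(\pi F(-\lambda))$ for odd $p$ and $\lambda/(\pi N(-\lambda)^2)$ for even $p$. Its value at $\fa_p$ follows from the Wronskian. By \eqref{eq_laplace} and the change of variable $t\mapsto t/\lambda$, $F(-\lambda)$ is strictly decreasing and $\sqrt\lambda F(-\lambda)$ is increasing. This settles the odd case and shows that $\lambda F'\leq\frac12F$ at $-\lambda$. In the even case, the derivative of $N(-\lambda)^2$ is $\lambda F'(-\lambda)>0$, so $\Theta_p'/\lambda$ decreases. Moreover, at $-\lambda$, we have $N^2=\frac12F''+\lambda F>\lambda^2F'$. This means that $\lambda/N(-\lambda)^2$ is strictly increasing.

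\noindent\textbf{(2)} For $z\geq0$, $\pi F\geq4\pi Ai(0)^2>1.58$. Next, $\pi N(0)^2=4\pi Ai'(0)^2>0.84$, $\pi F'(0)=2/\sqrt3$ and $F''(0)=2N(0)^2$. From $(N^2)'=zF'$ and the convexity of $F'$,
$$\pi N^2\geq0.84+0.57z^2+0.56z^3\geq\tfrac32z.$$
The last inequality is clear for $z\leq0.56$. For $z\geq0.56$, it follows from $0.84+0.88z^2\geq1.7z$.

\noindent\textbf{(3)} By \eqref{eq_id},
$$-\vartheta'=\frac1{\pi M^2}+\frac z{\pi N^2}\geq\frac{2\sqrt z}{\pi MN}=2\sqrt z\sin\vartheta.$$
Hence $\ex^{\frac43z^{3/2}}\tan\frac\vartheta2$ decreases, from $1/\sqrt3$ at $0$ to $\frac12$ at $+\infty$. By concavity of the arctangent, $\vartheta\,\ex^{\frac43z^{3/2}}$ lies between $2\arctan\frac12>0.92$ and $2/\sqrt3<1.16$.
\end{demo}

\subsection{The spectral gaps}

\begin{demo} (of Theorem \ref{thm_open}).

\noindent\textbf{(1)} By \eqref{eq_exact} and Lemma \ref{lem_model}, $|P_0|<|P_1|$ at every energy. Proposition \ref{prop_disc} excludes closed gaps.

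\noindent\textbf{(2)} Here $\eps_p=\OO(1/p)$, $|s_p|^{-3/2}=\OO(1/p)$ and $I'=2(\sqrt E-\sqrt{E-1})$. If $p$ is even, then $\tilde\rho_p=-\frac\h4e_p^{-3/2}$. The formula follows from \eqref{eq_gap} and Lemmas \ref{lem_model} and \ref{lem_actions}.

If $p$ is odd, then $\Delta>2$ in the gap. The functions $f_1=\theta_0-\theta_1$ and $f_2=\phi_0-\phi_1$ of $\lambda$ are strictly increasing for $\lambda>\cc$, by Lemma \ref{lem_phases}. Their difference $\vartheta_0-\vartheta_1$ lies in $(0,\frac\pi2)$. By \eqref{eq_factor}, the gap is the set where $f_2<j\pi<f_1$, for some integer $j$. Thus $\cc\gamma_p$ is the value of $\vartheta_0-\vartheta_1$ at the upper edge, divided by the value of $f_1'$ at some point of the gap. By \eqref{eq_exp},
$$\frac{\dd}{\dd t}\vartheta(-t)=\frac38t^{-5/2}(1+\OO(t^{-3/2})),\qquad\frac{\dd^2}{\dd t^2}\theta(-t)=\frac12t^{-1/2}(1+\OO(t^{-3/2})).$$
We integrate over $[\lambda-\cc,\lambda]$, where $t^{-3/2}=\OO(1/p)$. Up to factors $1+\OO(1/p)$, this gives
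$$\vartheta_0-\vartheta_1=\frac\h4\big((E-1)^{-3/2}-E^{-3/2}\big),\qquad f_1'=\sqrt\cc\,\big(\sqrt E-\sqrt{E-1}\big).$$
Both right-hand sides have logarithmic derivative $\OO(1/E)$, and $E=e_p(1+\OO(1/p))$ on $J_p$. The formula follows.
\end{demo}

\subsection{The spectral bands in the range of $V$}

\begin{demo} (of Theorem \ref{thm_airy}).
We first locate the edges, which are all positive. For $0<\lambda\leq\cc$, we have $-\frac\pi6\leq\phi_1<0<\theta_1\leq\frac\pi6$, while $\theta_0>\frac\pi6$ and $\phi_0>-\frac\pi6$. By \eqref{eq_factor}, $\lambda/\cc$ is an edge if and only if $\Theta_q(\lambda)\in\{\theta_1,\phi_1\}$ for some $q\geq0$. Such a $\lambda$ belongs to the interval $T_q=\{|\Theta_q|\leq\frac\pi6\}$, which contains $\fa_q$ and ends at $c_q$. These intervals are disjoint, because $\frac\pi3<\vartheta_0<\frac\pi2$.

Let $q\leq p$. The function $\Theta_q-\phi_1$ is strictly increasing on $T_q$. It is negative at the left end of $T_q$ and positive at $\fa_q$. The function $\Theta_q-\theta_1$ is negative up to $\fa_q$ and non-negative at $c_q$. Between these two points, its derivative is at least $\nu_q-\frac23>0$ by Lemma \ref{lem_phases}. Each $T_q$ thus contains exactly two rescaled edges. As no gap is closed, the $p$-th band is $[\lambda^-/\cc,\lambda^+/\cc]$, where
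$$0<\lambda^-<\fa_p<\lambda^+\leq c_p,\qquad\Theta_p(\lambda^-)=\phi(\cc-\lambda^-),\qquad\Theta_p(\lambda^+)=\theta(\cc-\lambda^+).$$

\noindent\textbf{(1)} These two equations give
\begin{equation}\label{eq_mean}
\vartheta(y_p)=\int_{\lambda^-}^{\fa_p}\big(\Theta_p'(\lambda)+\phi'(\cc-\lambda)\big)\dd\lambda+\int_{\fa_p}^{\lambda^+}\big(\Theta_p'(\lambda)+\theta'(\cc-\lambda)\big)\dd\lambda.
\end{equation}
So $\vartheta(y_p)/(\cc\delta_p)$ is a convex combination of the mean values of the two integrands. Let $l^\pm=|\lambda^\pm-\fa_p|$. By Lemma \ref{lem_phases}, $\Theta_p'(\lambda)$ lies between $\nu_p$ and $\nu_p\lambda/\fa_p$. It follows that
$$\nu_pl^+\leq\theta(\cc-\lambda^+)\leq\frac\pi6,\qquad\frac{\nu_pl^-}2\leq|\phi(\cc-\lambda^-)|\leq\frac\pi6.$$
It also follows that the mean value of $\Theta_p'-\nu_p$ lies in $[-\frac{\nu_pl^-}{2\fa_p},0]$ on the first interval and in $[0,\frac{\nu_pl^+}{2\fa_p}]$ on the second. In each integral, this mean value and that of the term $\phi'$ or $\theta'$ have opposite signs, and both have modulus at most $\frac23$. This proves the bound $\frac23$ in \eqref{eq_airy1}.

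Furthermore $l^+<1$, so $\theta$, $\phi$, $\theta'$ and $\phi'$ are evaluated at points not smaller than $[y_p-1]_+$. All four are $\OO(\jb z^{1/2}\ex^{-\frac43z^{3/2}})$ for $z\geq0$. This proves the exponential bound in \eqref{eq_airy1}.

\noindent\textbf{(2)} Combine \eqref{eq_airy1} with point (3) of Lemma \ref{lem_phases}.

\noindent\textbf{(3)} The number $Y=\nu_p\cc\delta_p\,\ex^{\frac43y_p^{3/2}}$ satisfies $Y\asymp1$ by \eqref{eq_airy2}. By \eqref{eq_airy1}, it tends to $1$ when $y_p\to+\infty$. For $0<t\leq1$, the quotient $\frac43\big((1-t)^{3/2}-1+\frac32t\big)/t^2$ increases from $\frac12$ to $\frac23$. Taking $t=\fa_p/\cc$, we see that the ratio of $\cc\delta_p$ to the main term of \eqref{eq_BL} is
$$Y\exp(-\mu\,\fa_p^2\,\cc^{-1/2})\quad\mbox{ for some }\mu\in[\tfrac12,\tfrac23].$$
If the ratio tends to $1$, then $\fa_p^2\cc^{-1/2}$ is bounded. Whenever $\fa_p^2\cc^{-1/2}$ is bounded, $y_p\to+\infty$ and $Y\to1$. Hence the ratio tends to $1$ if and only if $\fa_p^2\cc^{-1/2}\to0$. Since $\fa_p\asymp(p+1)^{2/3}$, this means $p=o(\h^{-1/4})$.

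\noindent\textbf{(4)} Here $e_p=\fa_p/\cc$, $s_p=y_p$ and $\tau_p=\sin\vartheta(y_p)$, so the main term of \eqref{eq_width} is $\vartheta(y_p)/(\cc\nu_p)$. Let $\cc=c_p$ and $p\to+\infty$. Then $\cc-\lambda^\pm\to0$, and both $\nu_pl^+$ and $\nu_pl^-$ tend to $\frac\pi6$. By \eqref{eq_mean}, $\vartheta(y_p)/(\cc\delta_p)-\nu_p$ tends to $\frac12\theta'(0)\neq0$. We conclude with $\nu_p\sim\sqrt{c_p}=\h^{-1/3}$.
\end{demo}

\section{Conclusion}

\noindent We have obtained the following results.
\begin{enumerate}
\item For every corner potential, a single formula gives the width of all the bands. It passes through the lower corner, the tunnelling region, the upper corner and the high energies. The exponent $\frac13$ of its error is attained.
\item For the periodic Airy-Schr\"odinger operator, every band in the range of the potential has explicit upper and lower bounds with the same exponential factor, and every gap is open.
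\item The spectrum fills a proportion of order $\h^{2/3}$ of the range of the potential.
\end{enumerate}

\noindent Some questions are not settled here.
\begin{enumerate}
\item The numerical constants in \eqref{eq_airy2} are not claimed to be optimal.
\item For a general corner potential, we give no equivalent of $\gamma_p$ at the energies where the two reflections cancel.
\item We do not treat several wells per period at the same energy, nor the neighbourhood of an extremum with another type of singularity.
\end{enumerate}

\appendix

\section{Proofs of Propositions \ref{prop_langer} and \ref{prop_wkb}}\label{sec_app}

\begin{demo} (of Proposition \ref{prop_langer}).
Write $V-E=(x-x_E)f$, where $f(x,E)=\int_0^1V'(x_E+t(x-x_E))\dd t$ is positive and $C^3$. Then $\zeta=(x-x_E)g$, with
$$g=\Big(\frac32\int_0^1\sqrt{t\,f(x_E+t(x-x_E),E)}\,\dd t\Big)^{2/3}.$$
From $\zeta\zeta'^2=V-E$ we get $\zeta'=\sqrt{f/g}$. Hence $\zeta$ and $\zeta'$ are $C^3$.

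The substitution $y=\sqrt{\pi/\kappa}\,W(z)$ gives
\begin{equation}\label{eq_subst}
W_{zz}=(z+\h^{4/3}\psi)W,\qquad\kappa^{-1/2}\h y'=\sqrt\pi\Big(W_z-\frac{\h^{2/3}\zeta''}{2\zeta'^2}W\Big),
\end{equation}
where $\psi=-\zeta'^{-3/2}(\zeta'^{-1/2})''$. Multiply $\psi$ by a smooth cutoff in $x$ equal to $1$ on the branch. It becomes a $C^1$ function of $(\zeta,E)$ with compact support in $\zeta$. Then $U(z,E)=\h^{4/3}\psi(\h^{2/3}z,E)$ satisfies
$$\int_\R(|U|+|\partial_EU|)\jb z^{-1/2}\dd z=\OO(\h).$$
Let $\mathcal K(z,t)=\pi(Ai(z)Bi(t)-Bi(z)Ai(t))$. The usual bounds on the Airy functions give, for $j\in\{0,1\}$,
$$\partial_z^j\mathcal K(z,t)=\OO\big(\jb z^{j/2-1/4}\jb t^{-1/4}\ex^{|\Xi(z)-\Xi(t)|}\big).$$
We define two solutions of $W_{zz}=(z+U)W$ by
$$\mathcal A(z)=Ai(z)+\int_z^{+\infty}\mathcal K(z,t)U\mathcal A\,\dd t,\qquad\mathcal B(z)=Bi(z)-\int_{-\infty}^z\mathcal K(z,t)U\mathcal B\,\dd t.$$
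We solve these equations among the continuous functions bounded by a multiple of $\jb z^{-1/4}\ex^{-\Xi}$ and of $\jb z^{-1/4}\ex^{\Xi}$ respectively. In these spaces, the integral operators and their derivatives in $E$ have norm $\OO(\h)$. The Neumann series gives, for $j,l\in\{0,1\}$ and with $\partial_E$ taken at fixed $z$,
\begin{align*}
\partial_z^j\partial_E^l(\mathcal A-Ai)&=\OO(\h\jb z^{j/2-1/4}\ex^{-\Xi}),\\
\partial_z^j\partial_E^l(\mathcal B-Bi)&=\OO(\h\jb z^{j/2-1/4}\ex^{\Xi}).
\end{align*}
The differential equation extends these bounds to $(j,l)=(2,0)$. The constant $\pi(\mathcal A\mathcal B_z-\mathcal A_z\mathcal B)$ is $1+\OO(\h)$, and its derivative in $E$ is $\OO(\h)$. Dividing $\mathcal B$ by it preserves all the bounds. The solutions $A$ and $B$ corresponding to $\mathcal A$ and $\mathcal B$ then satisfy $\h(AB'-A'B)=1$, so $w$ is normalized.

On the branch, $\jb z=\OO(\h^{-2/3})$, hence $\h=\OO(\eta)$. The last term of \eqref{eq_subst} has relative size $\OO(\eta)$. At fixed $x$, $\partial_Ez=\OO(\h^{-2/3})$. A derivative in $E$ therefore costs at most a factor $\h^{-2/3}\jb z^{1/2}=1/\eta$ in each of the bounds above. This proves the formulas for $A$, and the same formulas for $B$ with $Bi$ and $\ex^{\Xi}$. Those for $w$ follow, since $|\w|\asymp\jb z^{-1/4}\ex^\Xi$ and $|\w'|\asymp\jb z^{1/4}\ex^\Xi$.
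\end{demo}

\begin{demo} (of Proposition \ref{prop_wkb}).
The substitution $w=n^{-1/2}W(\varphi)$ gives
$$W_{\varphi\varphi}+W=UW,\qquad U=-\h^2\Big(\frac{V''}{4n^4}+\frac{5V'^2}{16n^6}\Big).$$
Since $V'$ is bounded below, $\int n^{-2j}\dd x=\OO(\min(d^{-j},d^{1-j}))$ for $j>1$. With $a=Un/\h$, and with norms taken in $x$ on the branch,
$$\|a\|_1=\OO(\alpha_1),\qquad\|\partial_Ea\|_1=\OO(\alpha_1/d),\qquad\|U\|_\infty+\|\partial_xU\|_1=\OO(\alpha_1\alpha_2).$$
Choose $W=1$ and $W_\varphi=-\ii$ at $x=0$, so that $w$ is normalized. The functions $u=\ex^{\ii\varphi}W$ and $\tilde v=\ex^{\ii\varphi}(W_\varphi+\ii W)$ satisfy
$$u(x)=1+\int_0^x\frac{\ex^{2\ii(\varphi(x)-\varphi(t))}-1}{2\ii}\,au\,\dd t,\qquad\tilde v(x)=\int_0^x\ex^{2\ii(\varphi(x)-\varphi(t))}au\,\dd t.$$
Hence $u-1$ and $\tilde v$ are $\OO(\alpha_1)$. We have $|\partial_E\varphi|\leq I'/\h$, and $1/d=\OO(I'/\h)$ because $I'\asymp E^{-1/2}$. Differentiating the two equations shows that $\partial_Eu$ and $\partial_E\tilde v$ are $\OO(\alpha_1I'/\h)$.

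Replacing $u$ by $1$ in the second integral changes it by $\OO(\alpha_1^2)$. As $a=U\varphi'$, an integration by parts bounds what remains by $\|U\|_\infty+\|\partial_xU\|_1$. Thus $\tilde v=\OO(\alpha_1\alpha_2)$, and the proposition holds with $v=\tilde v/u$.
\end{demo}

\end{document}
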